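\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Simple linearly compact $N=6$ and Jordan 3-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\g{\mathfrak{g}}
\def\e{\varepsilon}
\def\0{\bar{0}}
\def\1{\bar{1}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
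\maketitle

\begin{abstract}
Cantarini and Kac classified the simple linearly compact $N=6$ 3-algebras over
$\C$, and raised the same problem for $N=6$ 3-superalgebras and for Jordan
3-superalgebras. We solve both problems, up to isomorphism, over any
algebraically closed field of characteristic zero. They are two of four sign
variants, which we treat together. We also find the forms of the
infinite-dimensional irreducible $N=6$ 3-superalgebras over an arbitrary field
of characteristic zero.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An $N=6$ 3-algebra is a vector space with a trilinear bracket such that
\[
[a,b,c]=-[c,b,a],\qquad
[a,b,[x,y,z]]=[[a,b,x],y,z]-[x,[b,a,y],z]+[x,y,[a,b,z]].
\]
These axioms come from three-dimensional Chern--Simons theory \cite{BL}.
Cantarini and Kac \cite{CK4} found all simple linearly compact $N=6$
3-algebras over $\C$. There are three finite-dimensional series, one
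infinite-dimensional series attached to Poisson and contact brackets, and a few
exceptions.

The same authors proposed two super versions of this theorem. At the end of
\cite[\S4]{CK4} they announce a classification of $N=6$ 3-superalgebras. In
\cite{CK5} they introduce Jordan 3-superalgebras and announce their
classification as well. As far as I know, neither has appeared. This paper
contains both.

The two notions differ by a sign, so we allow all choices of signs. Fix a
{\em type} $\e=(\e_0,\e_1)\in\{\pm1\}^2$. Write $p(a)$ for the parity of $a$, and put
\[
\e(a)=\e_{p(a)},\qquad s(a,b,c)=(-1)^{p(a)p(b)+p(a)p(c)+p(b)p(c)} .
\]
We study even 3-brackets on superspaces that satisfy
\begin{align}
[a,b,c]&=s(a,b,c)[c,b,a],\label{ax1}\\
[a,b,[x,y,z]]&=[[a,b,x],y,z]-\e(a)(-1)^{p(a)p(b)+p(x)(p(a)+p(b))}[x,[b,a,y],z]\label{ax2}\\
&\qquad+(-1)^{(p(a)+p(b))(p(x)+p(y))}[x,y,[a,b,z]].\notag
\end{align}
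Type $(1,-1)$ is \cite[Definition 0.1]{CK5}. Type $(-1,-1)$ gives the $N=6$
3-superalgebras after a reversal of parity. Type $(1,1)$ is the usual
superization of Jordan triple systems, and its purely odd members are the
anti-Jordan triple systems.

Our main result, Theorem \ref{main}, lists the simple linearly compact systems
of each type and all isomorphisms between them. Here ``simple'' means
``without proper non-zero closed ideals''. The stronger condition used in
\cite{CK4} will be called irreducibility. In infinite dimension the answer to
the two problems above is as follows.
\begin{itemize}
\item[-] The irreducible $N=6$ 3-superalgebras are one algebra $P^3(m,n)$ for
each $m\ge1$ and each even $n\ge0$, and six exceptions.
\item[-] The irreducible Jordan 3-superalgebras of \cite{CK5} are $n+1$
algebras $P^3(m,n;\varphi)$ for each $m\geq1$ and $n\ge0$, and nine exceptions.
\end{itemize}

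Several special cases were known. In finite dimension, Jordan triple systems
are treated in \cite{Lo}, anti-Jordan pairs and triple systems in \cite{FF,B},
and Jordan superpairs in \cite{Kr}. Linearly compact Jordan superalgebras are
classified in \cite{CK2}. The closest work is Ricciardo's thesis \cite{R}. It
introduces $\epsilon$-super Jordan triple systems, a class containing Jordan
triple systems and $N=6$ 3-algebras, and reduces their classification in the
linearly compact case to that of certain automorphisms of 3-graded Lie
superalgebras. To my knowledge the classification of these systems is carried
out there in finite dimension only. I have not compared the lists, and I claim
no priority for the finite-dimensional systems within its scope.

The method is that of \cite{P,CK4,R}. Let $L=L_{-1}\oplus L_0\oplus L_1$ be a
Lie superalgebra with a {\em short} grading, which need not be consistent with
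the parity. Let $d$ be the derivation equal to $j$ on $L_j$. Let $\chi$ be the
automorphism equal to $\e_0^j(\e_0\e_1)^p$ on the elements of $L_j$ of parity
$p$, so that $\chi(a)=\e(a)a$ on $L_{\pm1}$. A {\em graded conjugation of type
$\e$} is an automorphism $\sigma$ with $\sigma(L_j)=L_{-j}$ and
$\sigma^2=\chi$. We denote by $T(L,\sigma)$ the space $L_{-1}$ with the bracket
\begin{equation}\label{TL}
[a,b,c]=[[a,\sigma(b)],c].
\end{equation}
All irreducible systems arise in this way from a simple $L$. The simple $L$ and
their short gradings are known, so the work lies in finding the conjugacy
classes of graded conjugations. In infinite dimension we use an averaging
argument to move $\sigma$ into a finite-dimensional group. Reductions of this
kind go back to Rudakov \cite{Ru} and are used in \cite{CK1,CK4}.

Section 1 gives the examples and the main theorem, which is proved in
Sections 2--4. Section 5 spells out the $N=6$ case and finds the forms of the
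infinite-dimensional irreducible algebras over any field of characteristic
zero. Linear compactness and characteristic zero enter through Kac's
classification \cite{K1,K2}, and nothing is claimed without them.

We work over an algebraically closed field $\F$ of characteristic zero, and fix
$i=\sqrt{-1}$ and $\sqrt{\e_1}$ in $\F$. Subspaces of superspaces are
$\Z/2\Z$-graded, and homomorphisms of algebras are even and continuous.

\section{Examples of 3-superalgebras}

\begin{definition}\label{def}
A Jordan 3-superalgebra of type $\e$ is a superspace $T$ with an even 3-bracket
satisfying (\ref{ax1}) and (\ref{ax2}). It is linearly compact if the space $T$
is so and the bracket is continuous. Suppose that the bracket is non-zero. Then
$T$ is simple if $0$ and $T$ are the only closed subspaces $I$ with
$[T,T,I]+[T,I,T]\subset I$. It is irreducible if they are the only closed
subspaces $I$ with $[T,T,I]\subset I$.
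\end{definition}

\begin{remark}\label{N6}\em
The axioms of an $N=6$ 3-superalgebra are obtained from those of an $N=6$
3-algebra by the sign rule. Replacing $p$ by $p+1$ changes the sign of
$s(a,b,c)$ and of the middle term on the right of (\ref{ax2}), and nothing
else. So $T$ has type $(-1,-1)$ exactly when $\Pi T$, the space $T$ with
reversed parity, is an $N=6$ 3-superalgebra.
\end{remark}

The type $\e$ is fixed from now on. An example is absent for a given type if
its conditions cannot be met. Multiplying a bracket by a non-zero constant does
not change its isomorphism class, and we ignore such constants. The {\em sign}
of a symmetric bilinear form is $1$, and that of a skew-symmetric form is $-1$.
The adjoint $b^\sharp$ of an operator $b$ with respect to a form $B$ is defined
by $B(bx,y)=B(x,b^\sharp y)$, with no signs inserted. We put
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Several
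examples use the bracket
\begin{equation}\label{assoc}
[a,b,c]=ab^*c+s(a,b,c)\,cb^*a .
\end{equation}

\begin{example}\label{exA}\em
Let $U,V$ be non-zero finite-dimensional superspaces. We exclude the cases
$\dim (U\oplus V)=(1|1)$ and $\dim U=\dim V=(1|1)$. Let $B$ be a non-degenerate
bilinear form on $U\oplus V$ with $B(U,V)=B(V,U)=0$, of one of the following
kinds.
\begin{itemize}
\item[(i)] $B$ is even, and is symmetric or skew-symmetric on each $U_j$ and
$V_k$ ($j,k\in\Z/2\Z$). Its signs $u_j,v_k$ on these spaces satisfy
$u_jv_k=(-1)^{j+k}\e_{j+k}$ whenever $U_j\ne0\ne V_k$.
\item[(ii)] $B$ is odd. For even $x$ and odd $y$ one has
$B(y,x)=\kappa_UB(x,y)$ on $U$ and $B(y,x)=\kappa_VB(x,y)$ on $V$, where
$\kappa_U^2=-\e_0\e_1$ and $\kappa_V=\e_0\kappa_U$.
\end{itemize}
We denote by $A^3(U,V)$ the space $\Hom(U,V)$ with bracket (\ref{assoc}), where
$b^*=i^{p(b)}b^\sharp$ and $p(b)\in\{0,1\}$. Two sets of data are
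{\em equivalent} if an even or odd isometry carries $\{U,V\}$ to $\{U',V'\}$.
Thus the invariants are the dimensions together with the signs or the
$\kappa$'s. They are taken up to interchanging $U$ and $V$, and up to reversing
the parity of both, which inverts the $\kappa$'s.
\end{example}

\begin{example}\label{exM}\em
Let $\pi\in\Z/2\Z$ satisfy $\e_\pi=1$. Let $k\ge l\ge0$ with $k+l\ge2$ and
$(k,l)\ne(1,1)$, and put $Z=\diag(I_k,\e_0\e_1I_l)$. We denote by
$M^3_\pi(k|l)$ the space $\End\F^{k|l}$, with parity shifted by $\pi$, with
bracket (\ref{assoc}) for $b^*=Zb$.
\end{example}

\begin{example}\label{exQ}\em
Let $\F[\theta]$ be generated by an odd element with $\theta^2=1$. Both of the
following families have bracket (\ref{assoc}).

Suppose $\e_1=-\e_0$, and let $\lambda=\pm i$. Let $U,V$ be non-zero even spaces
with $\dim U+\dim V\ge3$. Let each carry a non-degenerate symmetric or
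skew-symmetric form, the product of the two signs being $\e_0$. Then
$Q^3(U,V;\lambda)$ is $\Hom(U,V)\otimes\F[\theta]$ with
$(b\theta^j)^*=\lambda^jb^\sharp\theta^j$, $j=0,1$. Data are equivalent if the
$\lambda$'s agree and an isometry carries $\{U,V\}$ to $\{U',V'\}$.

Suppose $\e=(1,1)$, and let $\lambda=\pm1$ and $k\ge2$. Then $Q^3(k;\lambda)$ is
$\End\F^k\otimes\F[\theta]$ with $(b\theta^j)^*=\lambda^jb\theta^j$.
\end{example}

\begin{example}\label{exC}\em
Let $V$ carry a non-degenerate even supersymmetric form, and let $\dim V=(m|2n)$
differ from $(0|0)$, $(1|0)$, $(2|0)$, $(4|0)$, $(0|2)$. Let $\psi$ be an even
isometry with $\psi^2=\e_j$ on $V_j$. We denote by $C^3(V,\psi)$ the space $V$
with bracket
\[
[a,b,c]=(a,\psi b)c+(\psi b,c)a-(-1)^{p(b)p(c)}(a,c)\psi b .
\]
Here $\psi$ is equivalent to the conjugates of $\pm\psi$ by even isometries.
\end{example}

\begin{example}\label{exH}\em
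Suppose $\e_0=1$. Let $\dim V=(k|n)$ with $k+n\ge3$ and $(k,n)\ne(3,0),(4,0)$.
Let $B$ be a non-degenerate even form on $V$, symmetric or skew-symmetric on
each $V_j$. If $kn\ne0$, we require the product of the two signs to be $-\e_1$.
Give $E=V\oplus V^*$ its standard supersymmetric form. Let $g$ be the isometry
of $E$ which interchanges $V$ and $V^*$ and satisfies $(gx,y)=B(x,y)$ on $V$.
Then $H^3(V)$ is $osp(E)\cap\Hom(V^*,V)\cong\Lambda^2V$ with bracket
(\ref{assoc}) for $b^*=gbg^{-1}$. Data are equivalent if they are related by an
even isometry.
\end{example}

\begin{example}\label{exR}\em
Let $spe(n)$ be the Lie superalgebra of matrices
$\left(\begin{smallmatrix}X&Y\\Z&-X^t\end{smallmatrix}\right)$ with $X\in sl_n$,
$Y=Y^t$, $Z=-Z^t$. An element $g\in GL_n$ acts on it by conjugation with
$\diag(g,(g^t)^{-1})$. For $n=k+l$, the element
$d=\frac12\diag(I_k,-I_l)\in gl_n$ defines a short grading. Suppose $\e_0=1$,
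and let $k=l\ge2$ and $\kappa^2=\e_1$. We put $R^3(k;\kappa)=T(spe(2k),g)$ for
$g=\left(\begin{smallmatrix}0&\kappa I_k\\I_k&0\end{smallmatrix}\right)$.
\end{example}

\begin{example}\label{exE}\em
The following systems have the form $T(L,\sigma)$ with $L$ exceptional. Put
$h=\frac12\diag(1,-1)$.

(a) $L=D(2,1;\alpha)$ has even part $sl_2^{\oplus3}$, and its odd bracket has
coefficients $1,\alpha,-1-\alpha$. Let $\alpha\ne0,\pm1,-2,-\frac12$ and
$d=(h,h,0)$. For $\e_0=1$ we get $D^3_\alpha$ from $\sigma=(w,w,1)$ if $\e_1=1$,
and from $\sigma=(w,w,w)$ if $\e_1=-1$. The parameters $\alpha$ and
$\alpha^{-1}$ are equivalent.

(b) $L=F(4)$ has even part $so_7\oplus sl_2$. Let $d=(d',h)$, where $d'$ has
eigenvalues $1,-1,0,\dots,0$ on $\F^7$. For $\e_0=1$ we get $F^3(r)$ from
$\sigma=(g,w)$. Here $g\in Spin_7$ lifts an involution of $SO_7$ which
anticommutes with $d'$ and has $r$ eigenvalues $-1$. We take $r\in\{2,6\}$ if
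$\e_1=1$, and $r=4$ if $\e_1=-1$.

(c) For $L=E_6$ one has $L_0=so_{10}\oplus\F d$. We get $E_6^3(r)$ when the fixed
algebra of $\sigma$ in $so_{10}$ is $so_r\oplus so_{10-r}$. Here $r\in\{1,5\}$
if $\e_0=1$, and $r=3$ if $\e_0=-1$. For $L=E_7$ one has $L_0=E_6\oplus\F d$. For
$\e_0=1$ we get $E_7^3(F_4)$ and $E_7^3(C_4)$, labelled by the fixed algebra of
$\sigma$ in $E_6$.
\end{example}

\begin{example}\label{exP}\em
Let $m=2k$ or $2k+1$ and $n\ge0$, with $n\ge2$ if $m=0$. Let $P(m,n)$ be the
generalized Poisson superalgebra of \cite[\S3]{CK2}. It consists of the formal
power series in even variables $p_1,\dots,p_k,q_1,\dots,q_k$, odd variables
$\xi_1,\dots,\xi_n$, and one more even variable $t$ if $m$ is odd. The bracket
restricts to a non-degenerate super skew-symmetric form $\omega$ on the span
$E'$ of the $p$'s, $q$'s and $\xi$'s. Let $\varphi$ be an even operator on $E'$
with
\begin{equation}\label{phi}
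\omega(\varphi x,\varphi y)=\e_1\omega(x,y),\qquad
\varphi^2=1\ \text{on }E'_{\0},\qquad \varphi^2=\e_0\e_1\ \text{on }E'_{\1}.
\end{equation}
Extend it to a change of variables by $\varphi(t)=\e_1t$. Adjoin two odd
variables $\xi_\pm$ spanning a hyperbolic plane orthogonal to $E'$. We denote by
$P^3(m,n;\varphi)$ the subspace $\xi_-P(m,n)$ of $P(m,n+2)$ with bracket
\[
[\xi_-f,\xi_-g,\xi_-h]=\{\{\xi_-f,\xi_+g'\},\xi_-h\},\qquad g'=\varphi(g).
\]
For even $f,g,h$ this is $\xi_-$ times
\begin{equation}\label{poisson}
\{f,g'\}h+\{f,h\}g'+f\{g',h\}+\{1,f\}g'h-fg'\{1,h\}.
\end{equation}
Operators $\varphi$ are equivalent if they are conjugate by an even isometry of
$\omega$. This happens exactly when their eigenvalues have the same
multiplicities on $E'_{\0}$ and on $E'_{\1}$. On $E'_{\0}$ there are $k+1$
classes if $\e_1=1$, and one if $\e_1=-1$. On $E'_{\1}$ the operator
$\psi=\varphi/\sqrt{\e_1}$ is orthogonal with $\psi^2=\e_0$. So there are $n+1$
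classes if $\e_0=1$. If $\e_0=-1$, there is one class for even $n$ and none for
odd $n$.

We declare one further equivalence: for $(m,n)=(0,2)$ and $\e=(1,1)$, the
operators $\varphi=1$ and $\varphi=-1$ are equivalent.
\end{example}

\begin{example}\label{exCK}\em
Let $L=\prod_{j\ge-2}\g_j$ be $E(1,6)$ with its principal grading, or $S(1,2)$
with the grading of type $(2|1,1)$. The space $\g_{-1}$ is odd, of dimension
$N=6$ or $4$ respectively. The bracket to $\g_{-2}\cong\F$ is a non-degenerate
symmetric form on it. The automorphisms preserving this grading act faithfully
on $\g_{-1}$ and form the group $\F^\times\cdot SO_N$ \cite{CK1}.

(a) Let $d\in so_N$ have eigenvalues $1,-1,0,\dots,0$, and suppose $\e_0=1$. Let
$\sigma=\sqrt{\e_1}\,g$, where $g\in SO_N$ is an involution which anticommutes
with $d$ and has $r$ eigenvalues $-1$. We denote $T(L,\sigma)$ by $CK^3(r)$ for
$N=6$ and $r\in\{2,4\}$, and by $JS^3$ for $N=4$ and $r=2$.

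(b) For $S(1,2)$ write $\g_{-1}=\F^2\otimes\F^2$, and let
$d=1\otimes\diag(1,-1)$. Let $A\in GL_2$ satisfy $A^2=-\e_1$. We put
$SW^3(A)=T(L,A\otimes w)$. Here $A$ is equivalent to the conjugates of $\pm A$,
so there are two classes.
\end{example}

\begin{example}\label{exW}\em
Let $\cO_2=\F[[x_1,x_2]]$ and $\cO_3=\F[[x_1,x_2,x_3]]/\F1$, both purely odd. Put
\[
\Delta_2(f,g,h)=\det\begin{pmatrix}f&g&h\\ \partial_1f&\partial_1g&\partial_1h\\
\partial_2f&\partial_2g&\partial_2h\end{pmatrix},\qquad
\Delta_3(f,g,h)=\frac{\partial(f,g,h)}{\partial(x_1,x_2,x_3)} .
\]
Let $\varphi$ be a linear change of variables with $\varphi^2=1$ and
$\det\varphi=-\e_1$. The bracket $\Delta_\nu(f,\varphi(g),h)$ on $\cO_\nu$
defines $W^3(\varphi)$ for $\nu=2$ and $S^3(\varphi)$ for $\nu=3$. Conjugate
$\varphi$'s are equivalent. (We follow the names in \cite{CK5}; they are
interchanged in \cite{CK4}.)
\end{example}

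\begin{example}\label{exD}\em
The {\em double} of a shortly graded Lie superalgebra $L$ is $L_{-1}\oplus L_1$
with the following bracket. It is $\e(b)[[a,b],c]$ for $a,c\in L_{-1}$ and
$b\in L_1$. It is $[[a,b],c]$ for $a,c\in L_1$ and $b\in L_{-1}$. It vanishes on
the other triples of elements of $L_{\pm1}$.
\end{example}

\begin{theorem}\label{main}
For each type $\e$, the simple linearly compact Jordan 3-superalgebras of type
$\e$ over $\F$ are, up to isomorphism, the following.
\begin{itemize}
\item[(a)] Irreducible and finite-dimensional: $A^3(U,V)$, $M^3_\pi(k|l)$,
$Q^3(U,V;\lambda)$, $Q^3(k;\lambda)$, $C^3(V,\psi)$, $H^3(V)$, $R^3(k;\kappa)$,
$P^3(0,n;\varphi)$, and the systems of Example \ref{exE}.
\item[(b)] Irreducible and infinite-dimensional: $P^3(m,n;\varphi)$ with
$m\ge1$, $CK^3(r)$, $JS^3$, $SW^3(A)$, $W^3(\varphi)$, $S^3(\varphi)$.
\item[(c)] Not irreducible: one double for each entry of the list in
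Proposition \ref{short}.
\end{itemize}
Two of these are isomorphic if and only if they belong to the same family and
their data are equal or equivalent.
\end{theorem}
{\bf Proof.}
By Theorem \ref{TKK}, a simple system is either the double of a simple shortly
graded $L$, or is $T(L,\sigma)$ for such an $L$. The same theorem describes the
isomorphisms. Proposition \ref{short} lists the graded algebras $L$, which gives
(c). Propositions \ref{conjfd} and \ref{conjinf} find the classes of graded
conjugations and identify the brackets (\ref{TL}) with those above. This gives
(a) and (b), and also shows that the examples satisfy the axioms.
\hfill$\Box$

\section{The Tits--Kantor--Koecher construction}

A {\em Jordan superpair} $J=(J^-,J^+)$ has two even products
$\{\cdot,\cdot,\cdot\}\colon J^\pm\times J^\mp\times J^\pm\to J^\pm$ satisfying
(\ref{ax1}) and (\ref{ax2}) with $\e=(1,1)$. Its opposite is
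$J^{op}=(J^+,J^-)$. An ideal is a pair of subspaces $(I^-,I^+)$ containing every
product with a factor in it. The pair is simple if some product is non-zero and
it has no proper non-zero closed ideals.

A shortly graded $L$ gives the pair $(L_{-1},L_1)$ with
$\{a,b,c\}=[[a,b],c]$. Conversely, a pair $J$ gives a Lie superalgebra
$\Lie J=J^-\oplus L_0\oplus J^+$, see \cite{Kr,GN}. Here $L_0$ is spanned by the
operators $[a,b]$, for $a\in J^-$ and $b\in J^+$. Such an operator acts by
$\{a,b,\cdot\}$ on $J^-$ and by $-(-1)^{p(a)p(b)}\{b,a,\cdot\}$ on $J^+$.

If $J$ is linearly compact, its products extend continuously to completed
tensor products, which are linearly compact \cite[\S2]{CK2}. We then take for
$L_0$ the quotient of $J^-\hat\otimes J^+$ by the closed subspace acting as zero
on $J^-\oplus J^+$. The bracket of $L_0$ is induced by its action on
$J^-\hat\otimes J^+$. The Lie superalgebra axioms hold on a dense subspace, so
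$\Lie J$ is a linearly compact Lie superalgebra. An isomorphism of pairs extends
uniquely to these Lie superalgebras.

\begin{lemma}\label{pairs}
The map $J\mapsto\Lie J$ is a bijection from the isomorphism classes of simple
linearly compact Jordan superpairs to those of simple linearly compact Lie
superalgebras with a non-trivial short grading. For such an algebra, $L_{\pm1}$
have no proper non-zero closed $L_0$-submodules.
\end{lemma}
{\bf Proof.}
Let $J$ be simple, and let $K=\{b\in J^+\mid\{J^-,b,J^-\}=0\}$. Then $(0,K)$ is a
closed ideal, so $K=0$. The same holds with the signs interchanged. Let
$x=x_{-1}+x_0+x_1$ be a non-zero element of a closed ideal $I$ of $\Lie J$. If
$x_{\pm1}\ne0$, two brackets with elements of $J^\mp$ give a non-zero element of
$I\cap J^\mp$. If $x=x_0$, one bracket gives a non-zero element of $I\cap J^-$
or $I\cap J^+$. So the ideal $(I\cap J^-,I\cap J^+)$ equals $J$, and $I=\Lie J$.

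Conversely, let $L$ be simple. The closure of $L_{-1}+[L_{-1},L_1]+L_1$ is an
ideal, and so is the annihilator of $L_{-1}\oplus L_1$ in $L_0$. Hence
$L=\Lie(L_{-1},L_1)$. Let $I\subset L_{-1}$ be a closed $L_0$-submodule. The
closure of $I+[L_1,I]+[L_1,[L_1,I]]$ is an ideal whose component of degree $-1$
is $I$. So $I=0$ or $I=L_{-1}$, and likewise for $L_1$. Finally
$[L_0,L_{\pm1}]\ne0$, since otherwise $L_0+L_{\mp1}$ would be an ideal. So a
non-zero closed ideal of the pair contains both $L_{-1}$ and $L_1$.
\hfill$\Box$

\medskip

Two graded conjugations of $L$ are called {\em equivalent} if they are conjugate
by an automorphism commuting with $d$.

\begin{theorem}\label{TKK}
(a) $T(L,\sigma)$ is a Jordan 3-superalgebra of type $\e$, and so is the double
of $L$.

(b) The irreducible linearly compact systems are the $T(L,\sigma)$ with $L$
simple, linearly compact and non-trivially graded. The system determines the
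graded algebra $L$ up to isomorphism and $\sigma$ up to equivalence, and
conversely.

(c) The other simple linearly compact systems are the doubles of such algebras
$L$. Two doubles are isomorphic exactly when the graded algebras are
isomorphic, possibly after reversing one grading.
\end{theorem}
{\bf Proof.}
Given $T$, let $J^-=T$, let $J^+=\overline T$ be a second copy of $T$, and put
\[
\{a,\bar b,c\}=[a,b,c],\qquad \{\bar a,b,\bar c\}=\e(b)\overline{[a,b,c]},\qquad
\sigma(a)=\bar a,\qquad\sigma(\bar a)=\e(a)a .
\]
We have $\e([a,b,c])=\e(a)\e(b)\e(c)$. It follows that each of the two
five-term identities for $J$ is equivalent to (\ref{ax2}), and that $\sigma$ is
an isomorphism $J\to J^{op}$ with $\sigma^2=\chi$. Every pair with such an
isomorphism arises in this way from $T=J^-$ and $[a,b,c]=\{a,\sigma b,c\}$,
because
\[
\{\sigma a,b,\sigma c\}=\sigma\{a,\sigma^{-1}b,c\}=\e(b)\,\sigma[a,b,c].
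\]
So systems $T$ are the same thing as pairs $(J,\sigma)$, and closed ideals of
$T$ correspond to $\sigma$-stable closed ideals of $J$. If $J=I\oplus\sigma I$
for an ideal $I=(L_{-1},L_1)$, then $T=I^-\oplus\sigma I^+$ is the double of
$L$. This proves (a).

Let $T$ be simple. If $J$ is simple, Lemma \ref{pairs} shows that
$T=T(\Lie J,\sigma)$ with $\Lie J$ simple, and that $T$ is irreducible.
Otherwise let $I$ be a proper non-zero closed ideal of $J$. The ideals
$I\cap\sigma I$ and $I+\sigma I$ are closed and $\sigma$-stable, so
$J=I\oplus\sigma I$. For a closed ideal $I'$ of $I$, the ideal
$I'\oplus\sigma I'$ is $\sigma$-stable. Hence $I$ is simple and $T$ is a double.
It is not irreducible, since $[T,T,I^-]\subset I^-$.

Conversely, let $I$ be simple and $J=I\oplus\sigma I$. A closed ideal with
non-zero projection to $I$ meets $I$, by the first step in the proof of
Lemma \ref{pairs}, and so contains it. Thus $I$ and $\sigma I\cong I^{op}$ are
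the only proper non-zero closed ideals of $J$. So the double is simple, and it
determines $\{I,I^{op}\}$. Together with Lemma \ref{pairs} this proves (b) and
(c).
\hfill$\Box$

\section{Short gradings}

For Lie superalgebras of vector fields and the types of their gradings we use
the notation of \cite{CK1,CK4}. We begin with the one infinite-dimensional
family that has a continuous parameter.

\begin{lemma}\label{SKO}
Let $L=SKO(2,3;\beta)$ with the grading of type $(0,0|1,1,1)$.

(a) If $\beta=-1$, then $L$ is isomorphic to $H(2,2)$ with the grading of type
$(0,0|1,-1)$.

(b) If $\beta\ne-1$, then $L_0$ is the Lie algebra $W_2$ of formal vector fields
in two variables. The modules $L_{-1}$ and $L_1$ are the densities of weights
$\lambda=-1/(1+\beta)$ and $\mu=-\beta/(1+\beta)$, the latter taken modulo
constants if $\beta=0$. The graded algebra determines $\beta$. For $\beta\ne0$,
reversing the grading replaces $\beta$ by $\beta^{-1}$.
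\end{lemma}
{\bf Proof.}
We use the odd contact bracket and the divergence of \cite[\S2]{CK3}, in the
variables $x_1,x_2,\xi_1,\xi_2,\tau$. Put $\cE=x_1\partial_1+x_2\partial_2$ and
$\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Then
$L_{-1}=\F[[x_1,x_2]]$. Solving $\dv_\beta v=0$ shows that $L_1$ consists of the
elements
\[
v_g=(2\beta-\cE)(g)\,\xi_1\xi_2+(\partial_2g\,\xi_1-\partial_1g\,\xi_2)\tau,
\qquad g\in\F[[x_1,x_2]].
\]
For $f,h\in L_{-1}$ the definition of the bracket gives
\begin{align*}
[[v_g,f],h]&=(2-\cE)(f)\{g,h\}-(2\beta-\cE)(g)\{f,h\}+(2-\cE)(h)\{f,g\}\\
&=2\bigl(f\{g,h\}-\beta g\{f,h\}+h\{f,g\}\bigr).
\end{align*}
The terms containing $\cE$ cancel because they form a determinant with
dependent rows. A simple shortly graded algebra is determined by this one
product, since $L_0$ embeds in $\End L_{-1}$ and $L_1$ in $\Hom(L_{-1},L_0)$.
For $\beta=-1$ the product is a multiple of (\ref{poisson}) with $m=2$, $n=0$,
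$g'=g$, which is the product for $H(2,2)$. This proves (a).

Let $X_{f,g}=f\{g,\cdot\}-\beta g\{f,\cdot\}$, so that
$\dv X_{f,g}=-(1+\beta)\{f,g\}$. For $\beta\ne-1$ the element $[v_g,f]$
therefore acts on $L_{-1}$ as $2(X_{f,g}+\lambda\dv X_{f,g})$. The fields
$X_{f,g}$ span a dense subspace of $W_2$. Up to a constant, $X_{f,g}$ is the
natural operation $\lambda f\,dg-\mu g\,df$ on densities of weights
$\lambda,\mu$ with $\lambda+\mu=-1$. As $v_g$ is determined by the map
$f\mapsto X_{f,g}$, this identifies the module $L_1$. Interchanging $f$ and $g$
replaces $\beta$ by $\beta^{-1}$.

An automorphism of $W_2$ is a change of variables \cite{Ru}, so it fixes $\cE$
modulo fields vanishing to second order. Hence the set $2\lambda+\Z_{\ge0}$ of
eigenvalues of $\cE$ on $L_{-1}$ is an invariant of the graded algebra. It
determines $\beta$.
\hfill$\Box$

\begin{remark}\em
In other notation, the isomorphism in (a) is known to Leites and Shchepochkina
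\cite{LS}. It is an exception to the statement in \cite[\S4]{CK4} that
$SKO(2,3;\beta)$ has no graded conjugations for $\beta\ne1$. The list in
\cite{CK4} is not affected, since it contains the system coming from $H(2,2)$.
\end{remark}

\begin{proposition}\label{short}
Up to isomorphism and reversal of the grading, every simple linearly compact Lie
superalgebra with a non-trivial short grading occurs exactly once below.
\begin{itemize}
\item[(1)] $psl(U\oplus V)$ with $L_{-1}=\Hom(U,V)$. The dimensions are as in
Example \ref{exA}, up to interchanging $U,V$ and reversing the parity of both.
\item[(2)] $psq(k+l)$ with $L_{-1}=\Hom(\F^k,\F^l)\otimes\F[\theta]$, where
$k\ge l\ge1$, $k+l\ge3$.
\item[(3)] $osp(m+2|2n)$ with $L_{-1}\cong\F^{m|2n}$, where $(m|2n)$ is as in
Example \ref{exC}.
\item[(4)] $osp(2k|2n)$ with $L_{-1}\cong\Lambda^2\F^{k|n}$, where $(k|n)$ is as
in Example \ref{exH}.
\item[(5)] $spe(2k)$, $k\ge2$, graded as in Example \ref{exR} with $k=l$.
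\item[(6)] $D(2,1;\alpha)$, $F(4)$, $E_6$, $E_7$, as in Example \ref{exE}.
\item[(7)] $H(2k,n+2)$, with $n\ge2$ if $k=0$, and $K(2k+1,n+2)$. Here
$\deg\xi_\pm=\pm1$ and all other variables have degree $0$.
\item[(8)] $E(1,6)$ and $S(1,2)$, graded as in Example \ref{exCK}(a).
\item[(9)] $S(1,2)$, $SKO(2,3;1)$, $SHO(3,3)$, with the gradings of type
$(0|1,1)$, $(0,0|1,1,1)$, $(0,0,0|1,1,1)$.
\item[(10)] $spe(k+l)$ with $k>l\ge0$, $k+l\ge3$, graded as in Example \ref{exR}.
\item[(11)] $W(m,n)$ with $m+n\ge3$, and $S(m,n)$ with $m+n\ge4$ or
$(m,n)=(2,1)$. Here $n\ge1$, and the grading has type $(0,\dots,0|1,0,\dots,0)$.
\item[(12)] $SKO(2,3;\beta)$ as in Lemma \ref{SKO}, where $\beta\ne0,\pm1$ is
taken up to inversion.
\end{itemize}
The algebras (10)--(12) have no automorphism reversing the grading.
\end{proposition}
{\bf Proof.}
Apart from the removal of repetitions, the list is known. It rests on
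\cite{K1,K2}, which are valid over $\F$ by \cite[\S1]{CK1}. For finite dimension
see \cite{Kr} and \cite[Proposition 3.1]{CK4}. For infinite dimension see the
list 1)--9) in the proof of \cite[Proposition 3.3]{CK4}, which is taken from
\cite{CK3}. We have removed repetitions by means of Lemma \ref{SKO}, triality,
and the isomorphisms
\begin{gather*}
so_3\cong sp_2\cong sl_2,\quad sp_4\cong so_5,\quad so_6\cong sl_4,\quad
osp(2|2)\cong W(0,2)\cong sl(2|1),\quad D(2,1;1)\cong osp(4|2),\\
psl(2|2)\cong H(0,4),\quad S(0,3)\cong spe(3),\quad W(1,1)\cong K(1,2),\quad
SKO(2,3;0)\cong S(2,1).
\end{gather*}
In particular, the grading of $psl(2|2)$ with $\dim U=\dim V=(1|1)$ appears in
(7).

In (10), and in (11) with $m=0$, the spaces $L_{\pm1}$ have different
dimensions. In (11) with $m\ge1$ the principal subalgebra is stable under all
automorphisms \cite[Theorem 3.4]{CK1}, and it contains $L_1$ but not $L_{-1}$.
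For (12) we use Lemma \ref{SKO}(b). This proves the last assertion.

In finite dimension there are no further repetitions, by \cite{K1,Kr}. In
infinite dimension, (7)--(9) have automorphisms reversing the grading, as
Section 4 shows, while (11) and (12) do not. The former are distinguished by
their growth, the parity of $L_{-1}$, and the group $G$ of Section 4. The latter
are distinguished by the growths and sizes of $L_{\pm1}$ computed in
\cite[\S3]{CK4}, together with Lemma \ref{SKO}.
\hfill$\Box$

\section{Classification of graded conjugations}

We use three elementary remarks. An automorphism $\sigma$ that reverses the
grading has type $\e$ as soon as $\sigma^2=\chi$ on $L_{-1}$, since $\sigma^2$
and $\chi$ commute with $\sigma$, and $L_{\pm1}$ generate $L$. The automorphisms
$t^d$, $t\in\F^\times$, satisfy $t^d\sigma t^{-d}=t^{2d}\sigma$, so all
$t^d\sigma$ are equivalent. Finally, $\sigma$ is itself an isomorphism
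$(L,d,\sigma)\to(L,-d,\sigma)$, so an equivalence may be allowed to reverse the
grading.

We need the following automorphism groups \cite{S,GP}.
\begin{itemize}
\item[(A1)] If $\dim E\ne(2|2)$, an automorphism of $psl(E)$ has one of two
kinds. It is either $\Ad g$ with $g$ even or odd, or
$X\mapsto-i^{p(X)}X^\sharp$ for an even or odd non-degenerate form $B$. Both $g$
and $B$ are unique up to a scalar, and the two kinds are distinct unless
$psl(E)=sl_2$.
\item[(A2)] The odd part of $psl(2|2)$ is $\F^4\otimes\F^2$, and its
automorphism group is
\[
\{(g,h)\in O_4\times GL_2\mid\det g=\det h\}/\{\pm1\}.
\]
The maps in (A1) are the elements with $h$ monomial.
\item[(A3)] An automorphism of $psq(n)$, $n\ge3$, is either
$X\theta^j\mapsto\lambda^jgXg^{-1}\theta^j$ with $\lambda=\pm1$, or
$X\theta^j\mapsto-\lambda^jX^\sharp\theta^j$ with $\lambda=\pm i$. The number
$\lambda$ is a character of the automorphism group.
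\item[(A4)] Apart from triality, the automorphisms of a simple $osp(E)$ are the
$\Ad g$, where $g$ is an even isometry, unique up to sign. For $n\ge3$ one has
$\Aut spe(n)=GL_n/\{\pm1\}$.
\item[(A5)] $\Aut F(4)=(Spin_7\times SL_2)/\{\pm1\}$. For $\alpha$ as in
Example \ref{exE}, $\Aut D(2,1;\alpha)$ is the quotient of $SL_2^3$ by the
triples of signs with product $1$. If $\alpha^2+\alpha+1=0$, this group is
extended by a cyclic permutation of the factors.
\end{itemize}

\begin{proposition}\label{conjfd}
For the algebras (1)--(6), the equivalence classes of graded conjugations of
type $\e$ correspond bijectively to the classes of data in Examples
\ref{exA}--\ref{exE}. The systems $T(L,\sigma)$ are the ones described there.
\end{proposition}
{\bf Proof.}
In a Lie superalgebra of block matrices, (\ref{TL}) is (\ref{assoc}) with
$b^*=\sigma(b)$.

{\em Case (1).} Put $E=U\oplus V$. If $\dim E=(2|2)$, then $U$ has non-zero
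superdimension, so $d$ has a non-zero diagonal component in the $gl_2$ of (A2).
Any automorphism taking $d$ to $\pm d$ then has monomial $h$. So in all cases
only the automorphisms in (A1) occur.

Suppose $\sigma X=-i^{p(X)}X^\sharp$. It reverses the grading exactly when
$B(U,V)=B(V,U)=0$. Define an even operator $A$ by $B(x,y)=B(y,Ax)$. Then
$\sigma^2X=(-1)^{p(X)}AXA^{-1}$. So $\sigma$ has type $\e$ exactly when $A$ is a
scalar $u_j$ on each non-zero $U_j$ and a scalar $v_k$ on each non-zero $V_k$,
with
\[
v_k/u_j=(-1)^{j+k}\e_{j+k}.
\]
If $B$ is even, these scalars are the signs of $B$. If $B$ is odd, then
$u_1=u_0^{-1}=\kappa_U$ and $v_1=v_0^{-1}=\kappa_V$. We obtain the conditions of
Example \ref{exA}. An equivalence of the second kind can be composed with
$\sigma$. So it suffices to conjugate by the maps $\Ad g$ which preserve
$\{U,V\}$, and these act on $B$ in the natural way. This gives the stated
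equivalence.

Suppose $\sigma=\Ad g$, where $g$ has parity $\pi$. Then $g$ interchanges $U$ and
$V$. Reversing the parity of $E$ if necessary, we may assume $\dim U=(k|l)$ with
$k\ge l$. The condition $\sigma^2=\chi$ says that $g^2$ is a scalar $z_j$ on
$U_j$, hence also on $gU_j$, and that $z_{j'}/z_j=\e_{j+j'+\pi}$. Thus
$\e_\pi=1$, and after rescaling $g$ we have $g^2|_U=Z$. Identifying $V$ with $U$
by $g$ gives $M^3_\pi(k|l)$. Conjugation by the maps in (A1) replaces $g$ by a
conjugate of $g$ or of $(g^\sharp)^{-1}$, so it preserves $\pi$. The case
$(k|l)=(1|0)$ gives $L=sl_2$, where $\sigma$ is also of the second kind and has
been counted already.

{\em Case (2).} Write $\F^{k+l}=U\oplus V$, and repeat the argument using (A3).
If $\lambda=\pm1$, then $g$ interchanges $U$ and $V$. Its square is scalar on
each of them and commutes with $g$, so it is scalar. Thus $k=l$ and $\e=(1,1)$,
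and we get $Q^3(k;\lambda)$. If $\lambda=\pm i$, then $U$ and $V$ are orthogonal
and carry symmetric or skew-symmetric forms, of signs $u$ and $v$. On the part
of $L_{-1}$ of parity $j$ we have $\sigma^2=(-1)^juv$, and we get
$Q^3(U,V;\lambda)$. In both cases $\lambda$ is invariant under conjugation.

{\em Case (3).} Write $E=\F e_+\oplus\F e_-\oplus V$, where $e_\pm$ span a
hyperbolic plane and $de_\pm=\pm e_\pm$. Triality does not preserve $\pm d$, so
$\sigma=\Ad g$. After conjugation by some $t^d$ we have $ge_\pm=e_\mp$. Put
$\psi=g|_V$. Then $\sigma^2$ acts on $L_{-1}=e_-\wedge V$ as $\psi^2$, and
(\ref{TL}) is the bracket of Example \ref{exC}. Equivalences conjugate $\psi$ by
isometries. Replacing $g$ by $-g$ and normalizing again replaces $\psi$ by
$-\psi$.

{\em Case (4).} Here $\sigma=\Ad g$, where $g$ interchanges $V$ and $V^*$. Such
isometries $g$ correspond bijectively to non-degenerate even forms
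$B(x,y)=(gx,y)$ on $V$, and
\[
B(x,y)=(g^2x,gy)=(-1)^{p(x)}B(y,g^2x).
\]
The automorphism $\chi$ is conjugation by an isometry which is scalar on each
$V_j$. So $\sigma^2=\chi$ forces $g^2$ to be scalar on each $V_j$. Then $B$ has
a sign $v_j$ on $V_j$, and $g^2=(-1)^jv_j$ there. It follows that $\sigma^2$ is
$1$ on the even part of $\Lambda^2V$, which is non-zero, and $-v_0v_1$ on the
odd part. Equivalences act on $B$ through the even part of $GL(V)$, and $-B$ is
isometric to $B$. This gives Example \ref{exH}.

{\em Case (5).} Here $\sigma$ is represented by some $g\in GL_{2k}$
interchanging the eigenspaces of $d$. The automorphism $\chi$ is represented by
a matrix which is scalar on each eigenspace. Since $g^2$ commutes with $g$, we
get $g^2=\kappa I$. This matrix acts as $1$ on $L_{\0}$ and as $\kappa^{\pm2}$ on
the two blocks of $L_{\1}$. So $\e_0=1$ and $\kappa^2=\e_1$. A block diagonal
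conjugation brings $g$ to the form in Example \ref{exR}. The scalar $\kappa$ is
unchanged by conjugation and by $g\mapsto-g$.

{\em Case (6).} For $D(2,1;\alpha)$, a cyclic permutation does not preserve
$\pm d$. After conjugation by diagonal matrices we therefore have
$\sigma=(w,w,g)$. Then $\sigma^2$ is $1$ on the even part of $L_{-1}$ and $g^2$
on its odd part. So $\e_0=1$ and $g^2=\e_1$. If $\e_1=-1$, then $g$ is conjugate
to $w$. If $\e_1=1$, then $g=\pm1$, and $(w,w,-1)=(-w,w,1)$ is equivalent to
$(w,w,1)$.

For $F(4)$ we may likewise assume $\sigma=(g,w)$. The image of $g$ in $SO_7$ is
the sum of a reflection in a hyperbolic plane and some $\psi\in O_5$ with
$\det\psi=-1$. The even part of $L_{-1}$ is $\F\oplus\F^5$, where $\sigma^2$ acts
as $1\oplus\psi^2$. So $\e_0=1$ and $\psi^2=1$. The class of $\psi$ is
determined by the number $r\in\{2,4,6\}$ of eigenvalues $-1$ on $\F^7$. The two
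lifts $\pm g$ give equivalent conjugations, since $(-g,w)=(g,-w)$. In $Spin_7$
we have $g^2=(-1)^{r/2}$, whence $\e_1=-(-1)^{r/2}$.

For $E_6$ and $E_7$ write $L_0=\mathfrak k\oplus\F d$. The $\mathfrak k$-module
$L_{-1}$ is irreducible and not self-dual. So $\sigma$ restricts to an outer
involution $\vartheta$ of $\mathfrak k$. By Schur's lemma $\vartheta$ determines
$\sigma$ up to a factor $t^d$, hence up to equivalence. Automorphisms commuting
with $d$ induce exactly the inner automorphisms of $\mathfrak k$. Composing them
with the Chevalley involution of $L$, we extend every outer involution
$\vartheta$ to an automorphism $\sigma$ reversing the grading. Its square is some
$t^d$ commuting with $\sigma$, so $t=\pm1$. The classes of outer involutions are
those listed in Example \ref{exE}(c).

To find $\e_0$, consider the form $(a,\sigma b)$ on $L_{-1}$, where
$(\cdot,\cdot)$ is the Killing form. It is non-degenerate and
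$\mathfrak k^\vartheta$-invariant, and its sign is $\e_0$. For $E_7$ we have
$\dim L_{-1}=27$, so $\e_0=1$. For $E_6$ the $\mathfrak k^\vartheta$-module
$L_{-1}$ is the tensor product of the spin modules of $so_r$ and $so_{10-r}$. It
is irreducible, orthogonal for $r=1,5$, and symplectic for $r=3$.
\hfill$\Box$

\medskip

Each of the algebras (7)--(9) has a second grading $L=\prod_j\g_j$ with
finite-dimensional components, whose grading derivation $\delta$ commutes with
$d$. We take the principal grading for (7) and $E(1,6)$. For $S(1,2)$,
$SKO(2,3;1)$ and $SHO(3,3)$ we take the gradings of type $(2|1,1)$,
$(1,1|0,0,1)$ and $(2,2,2|1,1,1)$. Let $G$ be the group of automorphisms
commuting with $\delta$. It acts faithfully on $\g_{-1}$.

Unless $L=H(0,4)$, the filtration $L_{(j)}=\prod_{l\ge j}\g_l$ is stable under
$\Aut L$. In infinite dimension this is \cite[Theorem 3.4 and \S4]{CK1}. For
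$H(0,N)$ with $N\ge5$ we have $L_{(0)}=L_{\0}+[\mathfrak r,L_{\1}]$, where
$\mathfrak r$ is the radical of $L_{\0}$, and $L_{(0)}$ determines the
filtration.

\begin{lemma}\label{average}
Let $L$ be one of (7)--(9), other than $H(0,4)$. Every graded conjugation is
equivalent to one in $G$. Two graded conjugations in $G$ are equivalent exactly
when they are conjugate by an element of $G$ commuting with $d$.
\end{lemma}
{\bf Proof.}
Passing to the associated graded algebra defines a homomorphism
$\operatorname{gr}\colon\Aut L\to G$ which is the identity on $G$. Applying it to
an equivalence proves the second assertion.

For the first, note that $\sigma^4=1$, and put
$\delta'=\frac14\sum_{l=0}^3\sigma^l\delta\sigma^{-l}$. This is a continuous
derivation commuting with $\sigma$ and with $d$. It preserves the filtration and
acts as $j$ on $L_{(j)}/L_{(j+1)}$. So it is diagonalizable on each
$L/L_{(j)}$, and its eigenspaces define a grading $L=\prod_j\g'_j$ with
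$\g'_j\cong L_{(j)}/L_{(j+1)}\cong\g_j$. These identifications define an
automorphism $u$ with $u(\g_j')=\g_j$ and $\operatorname{gr}u=1$. It commutes
with $d$, because $d$ preserves both gradings. Since $\sigma$ preserves each
$\g_j'$, we get $u\sigma u^{-1}=\operatorname{gr}\sigma\in G$.
\hfill$\Box$

\begin{proposition}\label{conjinf}
For the algebras (7)--(9), the equivalence classes of graded conjugations of
type $\e$ correspond bijectively to the classes of data in Examples
\ref{exP}--\ref{exW}. The systems $T(L,\sigma)$ are the ones described there.
\end{proposition}
{\bf Proof.}
Except for $H(0,4)$, Lemma \ref{average} allows us to work in $G$. In infinite
dimension this group is given by \cite[Theorem 4.2 and Table 1]{CK1}.

{\em Case (7).} The group $G$ consists of the even operators $g$ on
$E'\oplus\F\xi_+\oplus\F\xi_-$ which multiply $\omega$ by a constant $c$. Such a
$g$ acts by $f\mapsto c^{-1}g(f)$, where $g(t)=ct$. For $H(0,N)$ the same
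description holds, because $G$ normalizes $\g_0=so_N$ in $GL(\g_{-1})$.

If $g$ reverses the grading, it interchanges the lines $\F\xi_\pm$ and preserves
$E'$. After conjugation by some $t^d$ we have $g\xi_-=\xi_+$, and then
$g\xi_+=c\xi_-$. Put $\varphi=g|_{E'}$ and $\varphi(t)=ct$. For $f\in P(m,n)$,
\[
\sigma(\xi_-f)=c^{-1}\xi_+\varphi(f),\qquad
\sigma^2(\xi_-f)=c^{-1}\xi_-\varphi^2(f).
\]
Taking $f=1$ and then $f\in E'$, we see that $\sigma^2=\chi$ implies $c=\e_1$ and
(\ref{phi}). The converse is immediate. The centralizer of $d$ in $G$ conjugates
$\varphi$ by operators preserving $\omega$ up to a constant, and these are
scalar multiples of isometries. This gives Example \ref{exP} for
$(m,n)\ne(0,2)$.

Now let $L=H(0,4)$, and use (A2). We have $d\in so_4$. The group $G$ consists of
the pairs $(g,h)$ with $h=\diag(a,b)$, acting on $\g_{-1}$ by $ag$. Since
$\sigma=(g,h)$ has finite order, $h$ can be diagonalized by $SL_2$, which
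commutes with $d$. So $\sigma$ is equivalent to an element of $G$, and the
preceding analysis applies.

It remains to find the additional equivalences. Suppose that $(x,y)$ conjugates
$(g,h)\in G$ into $G$. If $h$ is scalar, we may replace $y$ by a diagonal matrix
with the same determinant. Otherwise $y$ is monomial. So the only new
equivalence is conjugation by $(1,w)$, which multiplies $ag$ by
$b/a=\det g/a^2$. Here $a^2=\e_1$ and $\det g=-\det\psi$, where
$\psi=\varphi/\sqrt{\e_1}\in O_2$. Thus $\varphi$ is replaced by
$-\e_1(\det\psi)\varphi$. Since $\psi^2=\pm1$, the operators $\psi$ and $-\psi$
are conjugate in $O_2$ unless $\psi=\pm1$. We obtain precisely the further
equivalence in Example \ref{exP}.

{\em Case (8).} Write $\sigma=ag$ with $a\in\F^\times$ and $g\in SO_N$. The
element $g$ interchanges the eigenlines $\g_{-1}\cap L_{\pm1}$ of $d$, so it is a
reflection on the plane they span. Its restriction $\psi$ to $\g_{-1}\cap L_0$
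therefore has determinant $-1$. The automorphism $\chi$ is $\e_1$ on the plane
and $\e_0\e_1$ on its complement. Hence $\sigma^2=\chi$ means that $a^2=\e_1$ and
$\psi^2=\e_0$.

An orthogonal operator with square $-1$ has determinant $1$, so $\e_0=1$.
Changing the signs of $a$ and $g$ if necessary, we may assume $a=\sqrt{\e_1}$.
The involution $\psi$ has an odd number $r-1$ of eigenvalues $-1$, and this
number determines its class under $SO_{N-2}$. Different values of $r$ give
different spectra of $\sigma$ on $\g_{-1}$. This gives Example \ref{exCK}(a).

{\em Case (9).} Here $L_{-1}$ is odd and $L_0$ is even, so the condition is
$\sigma^2=\e_1$ on $L_{\1}$. For $S(1,2)$, the group $G$ consists of the
operators $A\otimes h$ on $\F^2\otimes\F^2$. The grading is reversed when $h$ is
antidiagonal. After rescaling and a diagonal conjugation, $\sigma=A\otimes w$.
The condition becomes $A^2=-\e_1$. The diagonal conjugates of $w$ which are
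proportional to $w$ are $\pm w$. So $A$ is determined up to conjugacy and sign,
as in Example \ref{exCK}(b).

For $SKO(2,3;1)$ and $SHO(3,3)$ we have $L_{\1}=\cO_\nu\otimes\F^2$ with $\nu=2$
and $\nu=3$ respectively (see Lemma \ref{SKO} and \cite[\S4]{CK4}). The
derivation $d$ is diagonal on $\F^2$, and
\[
[[f_1\otimes v_1,f_2\otimes v_2],f_3\otimes v_3]
=\det(v_1,v_2)\,\Delta_\nu(f_1,f_2,f_3)\otimes v_3 .
\]
The group $G$ consists of the pairs $(\varphi,h)\in GL_\nu\times GL_2$ with
$\det\varphi\det h=1$, acting by $f\otimes v\mapsto\varphi(f)\otimes hv$. For
$\nu=3$ this is the group $\F^\times\cdot(SL_3\times SL_2)$ of \cite{CK1}. For
$\nu=2$, an element of $G$ acts on $L_{\0}=W_2$ by a linear change of variables.
If it acts trivially there, it lies in $1\otimes GL_2$, because an endomorphism
of $\cO_2$ commuting with $\partial_1,\partial_2$ and $\cE$ is scalar. The
displayed bracket then gives the condition on the determinants.

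The grading is reversed when $h$ is antidiagonal, and then
$h^2=-\det h=-1/\det\varphi$. Comparing $\sigma^2$ with $\e_1$ on the two lowest
homogeneous components of $\cO_\nu$ gives $\varphi^2=1$ and
$\det\varphi=-\e_1$. These conditions are also sufficient. Antidiagonal matrices
with the same determinant are conjugate by diagonal matrices in $SL_2$. So the
conjugacy class of $\varphi$ is a complete invariant, as in Example \ref{exW}.
\hfill$\Box$

\section{$N=6$ 3-superalgebras}

We now take $\e=(-1,-1)$ and reverse the parity, as in Remark \ref{N6}. We keep
the names of the examples.

\begin{theorem}\label{N6list}
Every irreducible linearly compact $N=6$ 3-superalgebra over $\F$ is isomorphic
to exactly one of the following.
\begin{itemize}
\item[(a)] One algebra $A^3(U,\Pi V)$ for each unordered pair of non-zero
superspaces $U,V$ with non-degenerate even supersymmetric forms, not both of
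dimension $(1|0)$. Its underlying superspace is $\Hom(U,V)$.
\item[(b)] One algebra $A^3(U,V)$ with an odd form for each pair of dimensions
$(k|k)$, $(l|l)$, where $k\ge l\ge1$ and $k\ge2$.
\item[(c)] One algebra $C^3(V,\psi)$ for each $\dim V=(2k|2n)$ other than
$(0|0)$, $(2|0)$, $(4|0)$, $(0|2)$.
\item[(d)] The $16$-dimensional purely odd algebra $E_6^3(3)$.
\item[(e)] One algebra $P^3(m,n)$ for each $m\ge0$ and each even $n\ge0$ with
$(m,n)\ne(0,0)$.
\item[(f)] The six algebras $SW^3(A)$ with $A=1$ or $\diag(1,-1)$,
$W^3(\pm1)$, and $S^3(\varphi)$ with $\varphi=1$ or $\diag(1,-1,-1)$.
\end{itemize}
\end{theorem}
{\bf Proof.}
We apply Theorem \ref{main}. In Example \ref{exA}(i) the signs are
$(u_0,u_1,v_0,v_1)=\pm(1,-1,-1,1)$. Reversing the parity of both spaces
interchanges the two choices, and we get (a). In Example \ref{exA}(ii) we have
$(\kappa_U,\kappa_V)=\pm(i,-i)$, and the two choices are equivalent. In
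Example \ref{exC} the isometry $\psi$ exists only for even $m$, and is then
unique up to conjugacy. Examples \ref{exM}, \ref{exQ}, \ref{exH}, \ref{exR} and
\ref{exCK}(a) do not occur, and Example \ref{exE} gives only (d). The classes in
the remaining examples were counted in Section 1.
\hfill$\Box$

\medskip

The purely even members of this list give the theorem of \cite{CK4}, now over
any $\F$ and without repetitions. In the notation of \cite{CK4}, we omit
$A^3(1,1;t)$, whose bracket is zero, and $C^3(2)\cong A^3(1,2;t)$.

Finally, let $\K$ be any field of characteristic zero, with algebraic closure
$\F$. A {\em $\K$-form} of $T$ is a linearly compact 3-superalgebra $T_\K$ over
$\K$ with $T_\K\hat\otimes\F\cong T$. We follow the approach used in
\cite{Ru,CK1} for Lie algebras and superalgebras.

\begin{theorem}
Let $T$ be an infinite-dimensional irreducible linearly compact $N=6$
3-superalgebra. Up to isomorphism, $T$ has exactly one $\K$-form, unless
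$T=SW^3(\diag(1,-1))$. In that case its $\K$-forms are in bijection with
$\K^\times/(\K^\times)^2$.
\end{theorem}
{\bf Proof.}
The data $(L,\delta,d,\sigma)$ of $T$, with $\sigma\in G$, are defined over
$\mathbb Q$. For $P^3(m,n)$ we choose $\varphi$ to be $1$ and $-1$ on two
complementary isotropic subspaces. This gives a standard $\K$-form.

Any $\K$-form of $T$ gives, by Section 2, a $\K$-form $L_\K$ of $(L,d,\sigma)$.
The corresponding Galois action differs from the standard one by automorphisms
of $L$. So it preserves the filtration, which is therefore defined over $\K$.
Choose a $\K$-linear map $\ell\colon\F\to\K$ with $\ell(1)=1$. Then
$(1\otimes\ell)\circ\delta$ is a derivation of $L_\K$ which commutes with $d$
and acts as $j$ on the $j$-th quotient of the filtration. Averaging it as in
Lemma \ref{average}, we obtain a grading of $L_\K$ preserved by $d$ and
$\sigma$. The automorphism $u$ of that lemma carries it to the grading of
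$\delta$, and commutes with $d$ and with $\sigma=\operatorname{gr}\sigma$.

So every $\K$-form of $T$ comes from a $\K$-form of $(L,\delta,d,\sigma)$.
Passing to associated graded algebras shows that the latter is unique up to
isomorphism. Hence the $\K$-forms of $T$ are classified by the Galois cohomology
set $H^1(\K,C)$, where $C$ is the centralizer of $d$ and $\sigma$ in $G$. We
read off $C$ from the proof of Proposition \ref{conjinf}.

For $P^3(m,n)$, an element of $C$ multiplies $\xi_+$ and $\xi_-$ by the same
scalar $a$. On $E'$ it is $a$ times an isometry commuting with $\varphi$. So
$C\cong GL_1\times GL_{\lfloor m/2\rfloor}\times GL_{n/2}$. For $SW^3(1)$ we have
$C\cong GL_2$. In these cases $H^1(\K,C)$ is trivial by Hilbert's Theorem 90.

For $W^3(\varphi)$ and $S^3(\varphi)$, the centralizer $Z$ of $\varphi$ in
$GL_\nu$ is a product of general linear groups. The group $C$ is the kernel of
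the map $Z\times GL_1\to GL_1$, $(z,b)\mapsto b^2\det z$. This map is surjective
on $\K$-points, so $H^1(\K,C)$ is again trivial.

For $SW^3(\diag(1,-1))$, the group $C$ consists of the operators $A'\otimes1$
with $A'$ diagonal and $A'\otimes\diag(1,-1)$ with $A'$ antidiagonal. It is thus
the group of monomial matrices in $GL_2$. Its first cohomology classifies
quadratic \'etale algebras over $\K$, and these correspond to
$\K^\times/(\K^\times)^2$.
\hfill$\Box$

\end{document}
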